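\documentclass[11pt,a4paper]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\RS}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Fine Structure of Herman Rings from One Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fagella and Henriksen proved that the surgery relating a cubic Herman ring of bounded type to a quadratic Siegel disk is $C^{1+\alpha}$-conformal at the critical point, and that the two Julia sets are tightly similar there. We derive both facts from the convergence of a single integral. We prove this convergence directly, by a hole-filling argument which needs only that the boundary of the Siegel disk is a quasicircle through the critical point.
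\end{abstract}

\section{Introduction}

A rational map of the Riemann sphere $\RS$ may act on an invariant Fatou component as an irrational rotation, up to a conformal change of coordinates. The component is then either a {\em Siegel disk} or a {\em Herman ring}, according to whether it is a disk or an annulus. General background can be found in \cite{mil}.

The two kinds of rotation domains are linked by {\em Shishikura's surgery} \cite{shi}, which fills the hole of a ring with a rotating disk. The resulting change of coordinates is quasiconformal, so it could in principle distort the geometry at all small scales. Fagella and Henriksen \cite{fh} showed that, for a family of cubic maps and rotation numbers of bounded type, the distortion disappears as one approaches the critical point. This allowed them to carry McMullen's description of quadratic Siegel disks \cite{mcm} over to Herman rings. Their results are Theorems A and B below.

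Their proof draws on several substantial theorems: the quadratic Julia set has zero area \cite{pet}; the critical point is a measurable deep point of the set of orbits which stay near the Siegel disk \cite[Cor.~4.5]{mcm}; and a quasiconformal map is $C^{1+\alpha}$-conformal at a measurable deep point of the set where it is conformal \cite{mcm2}. The second of these rests in turn on the porosity of the Julia set. A further criterion shows that the derivative is not zero, and a sequence of five claims about the shapes and sizes of preimages of a disk then compares the Julia sets.

Here we use none of these. We show instead that $|z-\omega|^{-p}$, where $\omega$ is the critical point, is integrable for some $p>2$ over the backward orbit of any compact subset of the Siegel disk (Proposition \ref{key}). Regularity of the conjugacy, including the nonzero derivative, then follows by solving one linear equation, and similarity of the Julia sets follows from the Schwarz lemma. Beyond textbook material, we quote two results. One is the quasicircle property of the Siegel disk, on which \cite{fh} and \cite{mcm} also depend. The other is McMullen's self-similarity theorem for the polynomial. It is the statement which Theorem B(b) transfers to the ring, and it is used nowhere else.

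Several ideas come from earlier work. Following an orbit along the boundary until it passes the critical point, where the other preimage of the Siegel disk acts as a trap, is McMullen's idea \cite{mcm}. Closest to our estimate is the work of Qu, Qiao and Zhang \cite[Prop.~2.1 and Thm.~1.2]{qqz}. They use Petersen's puzzle to prove an analogue of Lemma \ref{gate} for the Blaschke model, with any irrational rotation number, and deduce measurable depth. Areas of escaping and trapped orbits are also compared in \cite{bc,al}. Our contribution is to sum a weighted area over all inverse branches at once, which gives an inequality that Widman's hole-filling trick \cite{wid} solves. No puzzle, expansion estimate or covering lemma is needed. The surgery, and the deduction of parts (b) and (c) of Theorem B, follow \cite{fh}.

\subsection{Setup and statement of results}

Throughout, $\theta$ is an irrational number of {\em bounded type}, meaning that its continued fraction has bounded entries. Put $\lambda=e^{2\pi i\theta}$ and
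\[
 P(z)=\lambda z+z^2 .
\]
We write $S$ for the Siegel disk of $P$ around $0$, and $\omega=-\lambda/2$ for the critical point.

We also fix $a,b\in\C$ for which
\[
 f(z)=f_{a,b}(z)=bz^2\,\frac{az+1}{z+a}
\]
has an invariant Herman ring $H$ of rotation number $\theta$, the invariant curves being oriented counterclockwise. The inner and outer boundaries of $H$ are denoted $\partial^1H$ and $\partial^2H$. Besides the superattracting fixed points $0$ and $\infty$, the map $f$ has two critical points, $\omega_1\in\partial^1H$ and $\omega_2\in\partial^2H$ (see \cite[Ch.~7]{bf}). The Julia sets are $J(P)$ and $J(f)$, and the immediate basins of infinity are $A_P(\infty)$ and $A_f(\infty)$. Finally, $B(z,r)$ is an open Euclidean disk and $\D=B(0,1)$.

\begin{definition}[$C^{1+\alpha}$ conformality]
A map $\phi$ is {\em $C^{1+\alpha}$-conformal} at $z_0$ if, for some $\alpha>0$ and some $\phi'(z_0)\in\C$,
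\[
 \phi(z)=\phi(z_0)+\phi'(z_0)(z-z_0)+O(|z-z_0|^{1+\alpha})\qquad\text{as }z\to z_0 .
\]
\end{definition}

\begin{theoremA}[Fagella--Henriksen]
There are a quasiconformal homeomorphism $\Phi$ of $\RS$ and a $P$-invariant simply connected domain $D\Subset S$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $\Phi\circ P=f\circ\Phi$ on $\RS\setminus D$.
\item $\Phi(J(P))=\partial A_f(\infty)$, $\Phi(\partial S)=\partial^2H$ and $\Phi(\omega)=\omega_2$.
\item $\bar\partial\Phi$ vanishes almost everywhere off $\cD=\bigcup_{n\ge0}P^{-n}(D)$.
\item At $\omega$, the map $\Phi$ is $C^{1+\alpha}$-conformal and has nonzero derivative.
\end{enumerate}
\end{theoremA}

The second theorem is phrased in terms of a notion introduced in \cite{fh}.

\begin{definition}[Tight similarity]
Compact sets $X,Y\subset\C$ containing $z_0$ are {\em tightly similar} at $z_0$, written $X\sim_{z_0}Y$, if for some $\beta>0$
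\[
 d(x,Y)=O(|x-z_0|^{1+\beta})\quad\text{and}\quad d(y,X)=O(|y-z_0|^{1+\beta})
\]
as $x\in X$ and $y\in Y$ tend to $z_0$. We call $X$ {\em tightly self-similar} around $z_0$ if $X-z_0\sim_0\kappa(X-z_0)$ for some complex $\kappa$ with $|\kappa|>1$.
\end{definition}

\begin{theoremB}[Fagella--Henriksen]
The maps $P$ and $f$ have the following properties.
\begin{enumerate}[\rm (a)]
\item For some complex $L\ne0$,
\[
 L(J(P)-\omega)\ \sim_0\ \partial A_f(\infty)-\omega_2\ \sim_0\ J(f)-\omega_2 .
\]
\item If $\theta$ is a quadratic irrational, then $\partial^2H$ is tightly self-similar around $\omega_2$.
\item There is an open Euclidean triangle in $S$ with a vertex at $\omega$ exactly when there is one in $H$ with a vertex at $\omega_2$.
\end{enumerate}
\end{theoremB}

The dynamics spreads the regularity and the similarity to precritical points.

\begin{corollary}\label{cor}
Let $P^n(\omega')=\omega$. Then $\Phi$ is $C^{1+\alpha}$-conformal at $\omega'$. If $f^k(v)=\omega_2$, then $L'(J(P)-\omega')\sim_0J(f)-v$ for some $L'\ne0$. If $f^k(v)=\omega_1$, the same holds with $J(P)-\omega'$ replaced by its complex conjugate.
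\end{corollary}

\section{Preliminaries about the Siegel disk and its preimages}\label{siegel}

We first state the results that we quote, and then prove the integral estimate.

\begin{theorem}[Douady, Ghys, Herman, \'Swi\c{a}tek; see \cite{dou}]\label{quasi}
The boundary of $S$ is a quasicircle containing $\omega$.
\end{theorem}

The linearizing map $\D\to S$ therefore extends to a $K$-quasiconformal homeomorphism $h$ of $\C$, and we may take $h(1)=\omega$. The next theorem is needed only for Theorem B(b).

\begin{theorem}[{\cite[Thm.~7.1]{mcm}; see also \cite[\S2]{bh}}]\label{selfsim}
If $\theta$ is a quadratic irrational, there is $\tau\in(0,1)$ such that the local homeomorphism $\psi:h(e^{ix})\mapsto h(e^{i\tau x})$ of $\partial S$, defined for small real $x$, satisfies
\[
 \psi(z)=\omega+\kappa(z-\omega)+O(|z-\omega|^{1+\alpha})
\]
for some $\alpha>0$ and $0<|\kappa|<1$.
\end{theorem}

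(When McMullen's map is anticonformal, $\psi$ is its second iterate.) We shall also use the standard distortion properties of a $K$-quasiconformal embedding $\varphi:V\to\C$; see \cite[Ch.~3]{aim}.
\begin{enumerate}
\item[(Q1)] If $V=\C$, then $\varphi$ is locally H\"older with exponent $1/K$, and
\[
 \frac{|\varphi(x)-\varphi(y)|}{|\varphi(x)-\varphi(y')|}\le\eta\left(\frac{|x-y|}{|x-y'|}\right)\qquad(x\ne y'),
\]
where $\eta$ is a homeomorphism of $[0,\infty)$ depending only on $K$.
\item[(Q2)] If $V$ is a disk or a half-plane and $X\subset V$ is compact, the same inequality holds on $X$, and $\diam\varphi(X)\le C\,d(\varphi(X),\C\setminus\varphi(V))$. Here $\eta$ and $C$ depend only on $K$ and on the pair $(V,X)$ up to Euclidean similarity.
\end{enumerate}

Let $G=h^{-1}\circ P\circ h$. Then $G(z)=\lambda z$ on $\overline\D$, and the critical values of $G^n$ in $\C$ are $\lambda,\dots,\lambda^n$. On a disk or half-plane avoiding these points, all inverse branches of $G^n$ exist and are $K^2$-quasiconformal.

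Since $P(2\omega-z)=P(z)$, the quasiconformal involution $\iota(z)=h^{-1}(2\omega-h(z))$ satisfies $G\circ\iota=G$, and its only fixed point is $1$. As $G$ is injective on $\D$, the open set $\D'=\iota(\D)$ is disjoint from $\overline\D$. Moreover $G(\D')=\D$, so {\em an orbit visits $\D'$ at most once}.

The following lemma says that an orbit moving away from $\D$ must pass, at each scale, through a set which has a definite part in $\D'$.

\begin{lemma}\label{gate}
There are $N>1$ and $c\in(0,1)$ such that, for all small $t>0$, the set
\[
 Q_t=\{z:\ |z-1|\le Nt,\ \re z\ge1+t/N\}
\]
has the following properties.
\begin{enumerate}[\rm (a)]
\item Every $G$-orbit which starts in $B(0,1+t)$ and leaves this disk visits $Q_t$.
\item $Q_t\cap\D'$ contains a disk $T_t$ of radius $ct$ on which $1+ct\le|z|<1+t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2(\re z-1)=|z|^2-1-|z-1|^2$. So in both parts we may replace $Q_t$ by a set of the form $\{|z-1|\le Ct,\ |z|\ge1+t/C\}$, and then take $N=2C$.

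(a) We first check that orbits do not skip scales:
\begin{equation}\label{nojump}
 |G(z)|-1\le C_1(|z|-1)\qquad\text{for }1<|z|\le2 .
\end{equation}
Write $z=(1+s)\zeta$ with $|\zeta|=1$, and let $x_k=h((1-ks)\zeta)$ for $k=-1,0,1,2$. By (Q1), the distances between these four points are uniformly comparable. Lagrange interpolation of the quadratic polynomial $P-P(x_0)$ at $x_0,x_1,x_2$ thus gives
\[
 |P(x_{-1})-P(x_0)|\le C\,|P(x_k)-P(x_0)|\qquad\text{for $k=1$ or $k=2$}.
\]
Applying (Q1) to $h^{-1}$, we get $|G(z)-\lambda\zeta|\le2\eta(C)s$, which proves (\ref{nojump}).

Now let $z=(1+s)\zeta$ be the first point of the orbit outside $B(0,1+t)$. By (\ref{nojump}), $t\le s\le C_1t$. Take $\eta$ from (Q2) for the dilatation $K^2$, a disk, and the closed concentric disk of half the radius. Fix $R>1$ with $\eta(1/R)<1$.

Let $j\ge0$ be the least integer for which $\xi=\lambda^j\zeta$ satisfies $|\xi-1|<2Rs$. For $1\le i\le j$ we have $|\xi-\lambda^i|=|\lambda^{j-i}\zeta-1|\ge2Rs$. Hence $G^j$ has an inverse branch $g$ on $B(\xi,2Rs)$ with $g(\xi)=\zeta$. By uniqueness of lifts, $g$ is multiplication by $\lambda^{-j}$ on the convex set $B(\xi,2Rs)\cap\overline\D$. For points of $\overline B(\xi,Rs)$ with $x\ne y'$, the choice of $R$ gives
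\begin{equation}\label{weak}
 |g(x)-g(y)|\le|g(x)-g(y')|\quad\Longrightarrow\quad|x-y|<R\,|x-y'| .
\end{equation}

Put $\xi'=(1-s)\xi$, so that $|g(\xi)-g(\xi')|=|\xi-\xi'|=s$. By (\ref{weak}), the image of the circle $\partial B(\xi,Rs)$ misses $\overline B(\zeta,s)$, and so surrounds it. Therefore $z=g(w)$ for some $w\in B(\xi,Rs)$. This point is $w=G^j(z)$, and $|w|>1$. Its projection $w'=w/|w|$ also lies in $B(\xi,Rs)$. Since $|g(w')|=1$,
\[
 |g(\xi)-g(\xi')|=s=|g(\xi)-g(w)|\le|g(w)-g(w')| .
\]
Two applications of (\ref{weak}) give $s<R|\xi-w|<R^2|w-w'|$. Thus $|w|>1+t/R^2$ and $|w-1|<3RC_1t$, as required.

(b) Choose $x\in(0,1)$ with $|\iota(x)-1|=t/2$. The disk $B(x,1-x)$ lies in $\D$ and has $1$ on its boundary. By (Q1), its image under $\iota$ contains $B(\iota(x),2ct)$ for a constant $0<c\le1/4$. This last disk lies in $\D'$ and so misses $\overline\D$. Take $T_t=B(\iota(x),ct)$.
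\end{proof}

For $X\subset\C$ let $X^*=\bigcup_{n\ge0}P^{-n}(X)$, and let $dA$ denote area.

\begin{proposition}\label{key}
There is $p>2$ such that, for every compact set $X\subset S$,
\[
 \int_{X^*}\frac{dA(z)}{|z-\omega|^p}<\infty .
\]
\end{proposition}

\begin{proof}
For $2<p\le3$ and $\varepsilon>0$, consider the finite measure $\nu=(\varepsilon+|z-\omega|)^{-p}dA$. Let $m(Y)=\nu(h(Y)^*)$ be the mass of the orbits which, in the coordinate of $G$, visit $Y$. Then $m$ is additive on Borel subsets of $\D'$. We shall bound
\[
 \ell(t)=m\big(\D'\cap\{|z|\ge1+t\}\big)
\]
independently of $\varepsilon$, for each small $t$.

Let $g$ be an inverse branch of some $G^n$, $n\ge0$, on the half-plane $\Pi=\{\re z>1\}$. Then $\varphi=h\circ g$ is $K$-quasiconformal, and it omits $\omega$ because $\overline\D$ is invariant. Up to similarity, the pair $(\Pi,Q_t)$ does not depend on $t$. So by (Q2), $\varphi(T_t)$ contains a disk of radius comparable to $\diam\varphi(Q_t)$, and $|z-\omega|$ varies by a bounded factor on $\varphi(Q_t)$. It follows that
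\[
 \nu(\varphi(Q_t))\le M\,\nu(\varphi(T_t)),
\]
with $M$ independent of $g$, $t$, $p$ and $\varepsilon$. As $n$ and $g$ vary, the sets $\varphi(T_t)$ are pairwise disjoint, since no orbit visits $\D'$ twice. Summing over them and using Lemma \ref{gate}(b), we find
\[
 m(Q_t)\le M\,m(T_t)\le M\big(\ell(ct)-\ell(t)\big).
\]

By Lemma \ref{gate}(a), an orbit which visits $\{|z|\ge1+t\}$ either visits $Q_t$ or starts in $\{|z|\ge1+t\}$. By H\"older continuity of $h^{-1}$, the $h$-image of the latter set is at distance at least $t^K/C$ from $\omega$. Its $\nu$-measure is therefore at most $C_pt^{-\sigma}$, where $\sigma=K(p-2)$ and $C_p$ does not depend on $t$ or $\varepsilon$. Hence
\begin{equation}\label{main}
 \ell(t)\ \le\ m(\{|z|\ge1+t\})\ \le\ M\big(\ell(ct)-\ell(t)\big)+C_pt^{-\sigma}.
\end{equation}
Moving $M\ell(t)$ to the left gives
\[
 \ell(t)\le q\,\ell(ct)+C_pt^{-\sigma},\qquad q=\frac M{M+1}<1 .
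\]
Fix $p$ so close to $2$ that $qc^{-\sigma}<1$. Iterating, and using $q^k\ell(c^kt)\le q^k\nu(\C)\to0$, we obtain
\[
 \ell(t)\le\frac{C_pt^{-\sigma}}{1-qc^{-\sigma}} .
\]

Finally, enlarge $X$ to a closed invariant subdisk of $S$, and put $X'=2\omega-X$. Then $X^*=X\cup(X')^*$, and the integral over $X$ is finite. The compact set $h^{-1}(X')\subset\D'$ lies in $\{|z|\ge1+t\}$ for some small $t$, so $\nu((X')^*)\le\ell(t)$. Let $\varepsilon\to0$ and apply monotone convergence.
\end{proof}

\begin{remark}
The middle term of (\ref{main}) is now bounded independently of $\varepsilon$ as well. Consequently the points of $B(\omega,r)$ whose orbits leave a given neighborhood of $\overline S$ have area $O(r^p)$. This recovers McMullen's theorem that $\omega$ is a measurable deep point.
\end{remark}

\section{Filling the ring and proof of Theorem A}\label{surgery}

The integral in Proposition \ref{key} controls the regularity of a quasiconformal map through the following lemma. Criteria of this kind go back to Schatz \cite{sch}; see also \cite{shi2}. We include a proof by the classical device of an exponential factor (cf.~\cite{boj}).

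\begin{lemma}\label{reg}
Let $\Phi$ be a quasiconformal homeomorphism of $\C$ whose Beltrami coefficient $\mu$ has compact support. If $\mu(z)/(z-z_0)\in L^p(\C)$ for some $p>2$, then $\Phi$ is $C^{1+\alpha}$-conformal at $z_0$ and $\Phi'(z_0)\ne0$.
\end{lemma}

\begin{proof}
Assume $z_0=\Phi(z_0)=0$. The $L^p$ norm of the Beurling transform $\mathcal B$ tends to $1$ as $p\to2$, so after lowering $p$ we have $\|\mu\|_\infty\|\mathcal B\|_p<1$. The equation $g=\mu\,\mathcal Bg+\mu/z$ then has a solution $g\in L^p$, which has compact support. Its Cauchy transform $u$ is H\"older with exponent $\alpha=1-2/p$, tends to $0$ at infinity, and satisfies $\bar\partial u=g$ and $\partial u=\mathcal Bg$ (see \cite[Ch.~V]{ahl}). Thus $w=ze^u$ belongs to $W^{1,p}_{\rm loc}$, and
\[
 \bar\partial w=ze^ug=\mu e^u(z\,\partial u+1)=\mu\,\partial w .
\]
Every such solution of the Beltrami equation is an entire function of $\Phi$ (Sto\"\i low factorization, \cite[\S5.5]{aim}). Since $w(z)/z\to1$ at infinity, this entire function is proper of degree one, hence affine. So $\Phi(z)=Cze^{u(z)}=Ce^{u(0)}z+O(|z|^{1+\alpha})$ with $C\ne0$.
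\end{proof}

We now carry out Shishikura's surgery. Let $\phi:H\to\{r<|z|<1\}$ be a conformal map with $\phi\circ f=\lambda\phi$ and $|\phi|\to1$ at $\partial^2H$. Fix $\rho\in(r,1)$, and let $U$ be the bounded domain enclosed by the invariant analytic curve $\gamma=\{|\phi|=\rho\}$. The pole $-a$ lies in $U$. Otherwise the maximum principle would give $f(U)\subset U$, so that $U$ would lie in the Fatou set, although it contains $\partial^1H$.

On $U$, replace $\phi$ by a quasiconformal homeomorphism onto $B(0,\rho)$ with the same values on $\gamma$. We obtain a quasiconformal map $\phi$ from $\Delta=U\cup H$ onto $\D$. Set
\[
 F=\phi^{-1}\circ(\lambda\phi)\ \text{ on }\Delta,\qquad F=f\ \text{ on }\RS\setminus U .
\]
The two definitions agree on the overlap, so $F$ is quasiregular. Its only pole is the double pole at infinity, so it has degree two.

The Beltrami coefficient of $\phi$ is $F$-invariant on $\Delta$ and vanishes almost everywhere off $U$. Pull it back to the sets $F^{-n}(\Delta)$ and extend it by zero. Since $F$ is holomorphic off $\overline U$, this gives an invariant coefficient $\mu$ with $\|\mu\|_\infty<1$. Let $\Phi$ be a quasiconformal homeomorphism fixing $\infty$ whose inverse has coefficient $\mu$. Then $\Phi^{-1}\circ F\circ\Phi$ is a quadratic polynomial. On $\Phi^{-1}(\Delta)$, the conformal map $\phi\circ\Phi$ conjugates it to $z\mapsto\lambda z$, so it has a fixed point of multiplier $\lambda$. After an affine change of coordinates placing this point at $0$, the polynomial is $P$. Put $D=\Phi^{-1}(U)$. This is an invariant Jordan domain, and $D\Subset\Phi^{-1}(\Delta)\subset S$.

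\medskip
{\em Property} (a). This holds because $F=f$ off $U$.

\medskip
{\em Property} (b). The domain $\Phi(S\setminus\overline D)$ is bounded and $f$-invariant, so it lies in the Fatou set of $f$. It meets $H$, so it lies in $H$. Therefore $\Phi(S)=\Delta$ and $\Phi(\partial S)=\partial^2H$. The only finite branch point of $F$ is $\Phi(\omega)$, whence $\Phi(\omega)=\omega_2$.

The domains $\Phi(A_P(\infty))$ and $A_f(\infty)$ both contain $\infty$ and miss $\gamma$. Hence they miss $U$, and $F=f$ on both. They are the immediate basins of infinity for $F$ and $f$ respectively, so each contains the other. Taking boundaries gives $\Phi(J(P))=\partial A_f(\infty)$.

\medskip
{\em Property} (c). The coefficient $\mu$ vanishes almost everywhere off $\bigcup_nF^{-n}(U)=\Phi(\cD)$. Quasiconformal maps preserve null sets, and the coefficient of $\Phi$ satisfies $|\mu_\Phi|=|\mu\circ\Phi|$ almost everywhere. So $\mu_\Phi=0$ almost everywhere off $\cD$.

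\medskip
{\em Property} (d). The set $\cD$ is bounded. By (c) and Proposition \ref{key} with $X=\overline D$, we have $\mu_\Phi(z)/(z-\omega)\in L^p$. Lemma \ref{reg} completes the proof of Theorem A. \qed

\section{Preliminaries about tight similarity}

Tight similarity is preserved when the same complex affine map is applied to both sets and to the base point. It is also transitive: if $y\in Y$ is nearest to $x$, then $|y-z_0|\le2|x-z_0|$, so the two error bounds can be added. We need one more fact, a version of \cite[Prop.~4.3]{fh}.

\begin{lemma}\label{sim}
Let $X,Y\subset\C$ be compact, and let $\varphi$ be a homeomorphism from a neighborhood of $x_0$ in $X$ onto a neighborhood of $y_0$ in $Y$. If
\[
 \varphi(x)=y_0+L(x-x_0)+O(|x-x_0|^{1+\alpha})
\]
with $L\ne0$ and $\alpha>0$, then $L(X-x_0)\sim_0Y-y_0$.
\end{lemma}

\begin{proof}
Pair the point $L(x-x_0)$ with $\varphi(x)-y_0$. This accounts for all points of either set near $0$. The two points of a pair have modulus comparable to $|x-x_0|$, and their distance is $O(|x-x_0|^{1+\alpha})$.
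\end{proof}

\section{Transfer of the geometry.\\ Proof of Theorem B and Corollary \ref{cor}}

Let $\Phi$, $D$ and $U$ be as in Section \ref{surgery}, and put $L=\Phi'(\omega)$.

\medskip
{\em Part} (a). The first similarity follows from Theorem A and Lemma \ref{sim}. For the second, we claim that
\begin{equation}\label{close}
 d(z,J(P))\le C|z-\omega|^{p/2}\qquad\text{for all }z\in\overline{\cD}.
\end{equation}
By continuity it suffices to treat $z\in\cD$, say with $P^n(z)\in D$. Let $\delta=d(z,J(P))$, so that $\delta\le|z-\omega|$. The disk $B(z,\delta)$ lies in the Fatou set, so $P^n$ maps it into $S$. By the Schwarz--Pick lemma, $P^n$ maps $B(z,\delta/2)$ into the compact set $X$ of points within hyperbolic distance $\log3$ of $\overline D$ in $S$. Thus $B(z,\delta/2)\subset X^*$, and
\[
 \frac{\pi(\delta/2)^2}{(2|z-\omega|)^p}\le\int_{X^*}\frac{dA(w)}{|w-\omega|^p}.
\]
The right side does not depend on $z$, and it is finite by Proposition \ref{key}. This proves (\ref{close}).

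Outside $\Phi(\overline{\cD})$ the iterates of $f$ omit $U$, so they form a normal family. Hence $Y=\Phi^{-1}(J(f))$ satisfies $J(P)\subset Y\subset\overline{\cD}$. Since $p/2>1$, (\ref{close}) gives $J(P)\sim_\omega Y$. Together with Lemma \ref{sim}, this yields
\[
 L(J(P)-\omega)\ \sim_0\ L(Y-\omega)\ \sim_0\ J(f)-\omega_2 ,
\]
and (a) follows by transitivity.

\medskip
{\em Part} (b). Put $Z=L(\partial S-\omega)$. Lemma \ref{sim}, applied to $\Phi$ and to the map $\psi$ of Theorem \ref{selfsim}, gives
\[
 \partial^2H-\omega_2\ \sim_0\ Z\ \sim_0\ \kappa^{-1}Z\ \sim_0\ \kappa^{-1}(\partial^2H-\omega_2),
\]
where $|\kappa^{-1}|>1$.

\medskip
{\em Part} (c). We may replace triangles by open circular sectors. Near $\omega$, we have $z\in S$ if and only if $\Phi(z)\in H$. Suppose that $S$ contains a sector $\Sigma$ with vertex $\omega$. Let $\Sigma'$ be a sector with vertex $\omega_2$ and half the opening, whose axis is that of $\Sigma$ turned by $\arg L$. Since
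\[
 \Phi^{-1}(w)-\omega=L^{-1}(w-\omega_2)(1+o(1)),
\]
we have $\Phi^{-1}(\Sigma')\subset\Sigma$, and hence $\Sigma'\subset H$, once the radius of $\Sigma'$ is small. The converse follows on exchanging $\Phi$ and $\Phi^{-1}$. This proves Theorem B. \qed

\subsubsection*{Proof of Corollary \ref{cor}}

Suppose that $f^k(v)=\omega_2$. Neither $\omega$ nor $\omega_2$ is periodic or lies on another critical orbit. So $P^n$ is conformal near $\omega'$ and $f^k$ is conformal near $v$. Julia sets are completely invariant, so Lemma \ref{sim}, applied to these two maps, reduces the similarity to Theorem B(a). Taking $v=\Phi(\omega')$ and $k=n$, we also get $\Phi=f^{-n}\circ\Phi\circ P^n$ near $\omega'$ for a conformal branch of $f^{-n}$, which gives the regularity at $\omega'$.

For $\omega_1$, note that $0\in U$, since $F$ has only one finite branch point. Thus $H$ separates $0$ from $\infty$. The reflection $z\mapsto1/\bar z$ conjugates $f$ to $f_{\bar a,1/\bar b}$, keeps the rotation number of the ring, and exchanges its inner and outer boundaries. Apply the case already proved to $f_{\bar a,1/\bar b}$ and reflect back. \qed

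\end{document}
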